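\documentclass[reqno, oneside]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pw}{\mathrm{PW}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title[Triangular factorization]{An elementary proof of triangular \\
factorization for Wiener--Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Bessonov's theorem on triangular factorization of
positive bounded invertible Wiener--Hopf operators. It needs only Hilbert space
geometry and basic measure theory, and it works on a finite interval as well as
on the half-line.
\end{abstract}

\maketitle

\section{Introduction}
Consider a chain of closed subspaces of a Hilbert space, that is, a family
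totally ordered by inclusion. A triangular factorization of a positive operator
$T$ along this chain is a representation
$$
T = A^*A
$$
in which $A$ is bounded, has a bounded inverse, and maps each member of the
chain onto itself. For matrices this is the Cholesky decomposition.

\medskip

The basic reference for infinite chains is the book \cite{GK70} by
I.~C.~Gohberg and M.~G.~Krein. In this setting positivity and invertibility no
longer suffice. By a theorem of D.~R.~Larson \cite{Lar85}, some positive
bounded invertible operators on $L^2(\R_+)$, $\R_+=[0,\infty)$, cannot be
factorized along the chain $\{L^2[0,r]\}_{r>0}$.

\medskip

Fix $0<\ell\le\infty$. A distribution $\psi$ on $(-\ell,\ell)$ generates the
Wiener--Hopf operator
$$
(W_\psi f)(t) = \int_0^\ell \psi(t-x)f(x)\,dx, \qquad 0<t<\ell,
\quad f\in C_0^\infty(0,\ell),
$$
where the integral stands for the convolution of $\psi$ with a test function.
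We call $W_\psi$ bounded if it extends to a bounded operator on $L^2[0,\ell)$.

\medskip

The factorization problem for these operators was raised by L.~Sakhnovich
\cite{Sakh94} and solved by R.~Bessonov \cite{B19}, whose main theorem is the
case $\ell=\infty$ of the following statement. Our aim is to prove it directly.

\begin{Thm}\label{t1}
If $W_\psi$ is positive, bounded, and invertible on $L^2[0,\ell)$, then
$W_\psi=A^*A$ for a bounded invertible operator $A$ on $L^2[0,\ell)$ satisfying
$AL^2[0,r]=L^2[0,r]$ for all $r\in(0,\ell)$.
\end{Thm}

Two other forms of the result appear in \cite{B19}, and we obtain both as
corollaries. Write $\hat f(z)=(2\pi)^{-1/2}\int f(t)e^{izt}\,dt$, and let
$\pw_I=\{\hat f:\ f\in L^2(I)\}$ be the Paley--Wiener space of an interval $I$.

\begin{Thm}\label{t2}
Suppose that $w>0$ and $w,\,1/w\in L^\infty(\R)$. Then some isometry
$\F_w:L^2(\R_+)\to L^2(w)$ maps $L^2[0,r]$ onto $\pw_{[0,r]}$ for all $r>0$.
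\end{Thm}

By a Hamiltonian we mean a locally integrable function $\Hh$ on $\R_+$ whose
values are nonzero real positive semi-definite $2\times2$ matrices, with
$\int_0^\infty\trace\Hh=\infty$. Let $\Theta=(\Theta^+,\Theta^-)^\top$ and
$\Phi=(\Phi^+,\Phi^-)^\top$ solve the canonical system
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\partial_t Y=z\Hh Y$
with initial values $(1,0)^\top$ and $(0,1)^\top$. The Weyl function of $\Hh$
is $\lim_{t\to\infty}\Phi^-(t,z)/\Theta^-(t,z)$, $\Im z>0$. The measure in its
Herglotz representation is the spectral measure of $\Hh$.

\begin{Thm}\label{t3}
For $w$ as in Theorem \ref{t2}, the measure $w\,dx$ is the spectral measure of
a Hamiltonian with $\det\Hh=1$ almost everywhere. More precisely, for each
$\gamma\in\R$ exactly one such Hamiltonian has the Weyl function
\begin{equation}\label{weyl}
q(z)=\gamma+\frac1\pi\int_\R\Bigl(\frac1{x-z}-\frac{x}{1+x^2}\Bigr)w(x)\,dx .
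\end{equation}
\end{Thm}

For real $\psi$, Theorem \ref{t1} was proved in \cite{B17}. The proof for
general $\psi$ in \cite{B19} starts with Theorem \ref{t3}. It solves the
inverse problem for approximations of $w$ by the Gelfand--Levitan method,
derives uniform Muckenhoupt bounds for the resulting Hamiltonians from a
Szeg\H{o} theorem for canonical systems \cite{BD,B20}, and passes to the limit
using the reverse H\"older inequality and de Branges' theory. N.~Makarov and
A.~Poltoratski \cite{MP} later treated the property $\det\Hh\ne0$ for
Paley--Wiener sampling measures, again within Krein--de Branges theory.

\medskip

Our proof of Theorem \ref{t1} uses none of these tools. We solve the equations
$W_\psi k=e^{\pm yt}$ on $[0,r]$ and expand a test function in the increments
of the two solutions with respect to $r$. As $y\to+\infty$, only the absolutely
continuous part of the term coming from $e^{yt}$ survives, and this gives the
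factorization. Several ingredients have earlier sources. The idea of using
bounds that are uniform along the imaginary axis is taken from \cite{B19}; our
Lemma \ref{l1} replaces the entropy estimate used there. Two-sided bounds like
\eqref{bounds} were exploited in \cite{BR,B17}. The symmetry \eqref{flip} is
classical, see \cite{Sakh96}. Lemma \ref{l2} is a relative of the
Christoffel--Darboux formula and of the triangular integral that recovers a
Volterra operator from its imaginary part \cite{GK70}. Finally, the factor
\eqref{factor} has the form given in Sakhnovich's factorization criterion
\cite{Sakh07}, where its existence and invertibility are hypotheses.

\section{Proofs}
Write $W=W_\psi$ and choose $c_1,c_2>0$ with $c_1\le W\le c_2$. The inner
product of $L^2[0,\ell)$ is denoted by $(\cdot,\cdot)$. Let $X$ be the same
space with the inner product and the equivalent norm
$$
\langle f,g\rangle=(Wf,g),\qquad \|f\|=\langle f,f\rangle^{1/2}.
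$$
Let $E_r$ be the orthogonal projection in $X$ onto $L^2[0,r]$. These subspaces
form a continuous chain, so $E_r$ is strongly continuous in $r$, and $E_0=0$.
Let $P_r$ be multiplication by the indicator $\chi_{[0,r]}$. We are going to
construct a unitary operator $U:L^2[0,\ell)\to X$ with $UP_r=E_rU$ for all $r$.

\medskip

The convolution structure of $W$ enters only through two identities, valid for
$0<r<\ell$:
\begin{gather}
(Wu)'=Wu' \ \text{ on }(0,\ell), \qquad u\in H_0^1(0,r), \label{diff}\\
\bigl\|\overline{g(r-\cdot)}\bigr\|=\|g\|, \qquad g\in L^2[0,r]. \label{flip}
\end{gather}
Here $H_0^1(0,r)$ is the Sobolev space of functions vanishing at $0$ and $r$,
extended by zero. By density, it is enough to check both identities on
$C_0^\infty(0,r)$. There \eqref{diff} is clear. For \eqref{flip}, note that
$(Wg,g)$ is the value of $\psi$ on the function
$x\mapsto\int g(t-x)\overline{g(t)}\,dt$, and this function does not change
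when $g$ is replaced by $\overline{g(r-\cdot)}$.

\medskip

For real $s\ne0$ put $e_s(t)=e^{st}$. For $0\le r<\ell$, the Riesz theorem
gives a unique vector $k_s^r\in L^2[0,r]$ such that
\begin{equation}\label{kernel}
\langle g,k_s^r\rangle=\int_0^r g(t)e^{st}\,dt,\qquad g\in L^2[0,r].
\end{equation}
In other words, $Wk_s^r=e_s$ on $[0,r]$. Set $m_s(r)=\|k_s^r\|^2$. By
\eqref{kernel}, we have $E_rk_s^R=k_s^r$ for $r\le R$. Hence $m_s$ is
continuous and nondecreasing, and
$\langle k_s^r,k_s^R\rangle=m_s(\min(r,R))$. Therefore the map
$\chi_{[0,r]}\mapsto k_s^r$ extends by linearity and continuity to an isometry
\begin{equation}\label{V}
V_s:L^2(dm_s)\to X,\qquad V_sP_r=E_rV_s .
\end{equation}

\medskip

We need three lemmas. In all of them, $I=[\alpha,\beta]$ with
$0<\alpha<\beta<\ell$.

\begin{Lem}\label{l1}
For $y>0$, the nonnegative measure $d\sigma_y=dm_{-y}/m_{-y}$ on $(0,\ell)$
satisfies
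$$
\frac{dm_y}{m_y}=2y\,dr+d\sigma_y,\qquad
\sigma_y(I)\le\log\frac{c_2\beta}{c_1\alpha}.
$$
\end{Lem}

\begin{proof}
By \eqref{kernel}, $m_s(r)$ is the supremum of $|\int_0^r ge_s|^2$ over
$g\in L^2[0,r]$ with $\|g\|\le1$. Comparing $\|g\|$ with $\|g\|_{L^2}$, we get
\begin{equation}\label{bounds}
\frac1{c_2}\int_0^re^{2st}\,dt\le m_s(r)\le\frac1{c_1}\int_0^re^{2st}\,dt .
\end{equation}
Replacing $g$ by $\overline{g(r-\cdot)}$ in the supremum and using
\eqref{flip}, we get
$$
m_y(r)=e^{2yr}m_{-y}(r).
$$
Since $m_s$ is continuous, $dm_s/m_s=d\log m_s$, and the first claim follows.
The mean value of $e^{-2yt}$ over $[0,r]$ decreases with $r$, so \eqref{bounds}
gives $m_{-y}(\beta)/m_{-y}(\alpha)\le c_2\beta/(c_1\alpha)$. This is the
second claim.
\end{proof}

With a function $f\in C_0^\infty(0,\ell)$ we associate the continuous functions
$$
a_s(r)=\frac{\langle f+f'/s,\,k_s^r\rangle}{2m_s(r)},\qquad 0<r<\ell .
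$$

\begin{Lem}\label{l2}
For every $y>0$ we have
$$
(E_\beta-E_\alpha)f=V_y(\chi_Ia_y)+V_{-y}(\chi_Ia_{-y}).
$$
\end{Lem}

\begin{proof}
Constants $C$ below may depend on $W$, $f$, $y$, $I$, but not on $r$ or $h$.
Fix $r\in I$, and let $u\in H_0^1(0,r)$ minimize
$\|f'-u'\|^2+y^2\|f-u\|^2$. The minimizer exists: it is the orthogonal
projection of $f$ onto $H_0^1(0,r)$ with respect to an equivalent Sobolev norm.
Put $F=W(f-u)$. By \eqref{diff}, $F'=W(f'-u')$ on $(0,\ell)$, and comparison
with $u=0$ shows that $\|F'\|_{L^2}\le C$. By minimality,
$(F',\varphi')+y^2(F,\varphi)=0$ for all $\varphi\in C_0^\infty(0,r)$. Thus
$F''=y^2F$ on $(0,r)$, that is,
$$
F=b_ye_y+b_{-y}e_{-y}\quad\text{on }[0,r]
$$
for some numbers $b_{\pm y}$. For $s=\pm y$ it follows that $2b_se_s=F+F'/s$ on
$[0,r]$. Taking the $L^2$ inner product with $k_s^r$ and using \eqref{kernel},
we find
$$
2b_sm_s(r)=\langle f+f'/s,\,k_s^r\rangle-\frac1s\int_0^r(ue_s)'\,dt .
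$$
The integral is zero, so $b_s=a_s(r)$.

Now let $v=f-u-a_y(r)k_y^\beta-a_{-y}(r)k_{-y}^\beta$. On $[0,\beta]$ we have
$$
Wv=F-a_y(r)e_y-a_{-y}(r)e_{-y}.
$$
This function is absolutely continuous and vanishes on $[0,r]$. Its derivative
has norm at most $C$ in $L^2[0,\beta]$, because $a_{\pm y}$ are bounded on $I$.
Hence $|(Wv)(t)|\le C\sqrt{t-r}$ for $r\le t\le\beta$. For $0<h\le\beta-r$ this
gives
$$
\|E_{r+h}v\|^2=(Wv,E_{r+h}v)\le Ch\,\|E_{r+h}v\|,
$$
and so $\|(E_{r+h}-E_r)v\|\le Ch$. Since $(E_{r+h}-E_r)u=0$, the last estimate
reads
$$
\Bigl\|(E_{r+h}-E_r)f-\sum_{s=\pm y}a_s(r)V_s\chi_{[r,r+h]}\Bigr\|\le Ch .
$$
Divide $I$ into $n$ intervals $[r,r+h]$ of length $h=|I|/n$. The $n$ vectors
under the norm sign lie in the ranges of the projections $E_{r+h}-E_r$, which
are mutually orthogonal. Their sum therefore has norm at most $Ch\sqrt n$, and
this tends to zero as $n\to\infty$. At the same time, the step functions
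$\sum_r a_s(r)\chi_{[r,r+h]}$ converge to $\chi_Ia_s$ in $L^2(dm_s)$, by
continuity of $a_s$. The lemma follows.
\end{proof}

\begin{Lem}\label{l3}
The numbers $\eps_s=\max_{r\in I}|a_s(r)|\sqrt{m_s(r)}$ tend to zero as
$s\to\pm\infty$.
\end{Lem}

\begin{proof}
Put $\eta=\chi_{[0,r]}e_s/\sqrt{m_s(r)}$. Formula \eqref{kernel} with $g=E_rf$
yields
$$
2|a_s(r)|\sqrt{m_s(r)}\le|(E_rf,\eta)|+\|f'\|/|s| .
$$
By \eqref{bounds}, we have $\|\eta\|_{L^2}^2\le c_2$ and
$\|\eta\|_{L^1}^2\le\frac{2c_2}{s}\tanh\frac{sr}{2}\le\frac{2c_2}{|s|}$.
The set $\{E_rf:\ r\in I\}$ is compact in $L^2[0,\ell)$, being a continuous
image of $I$. So for each $\delta>0$ it has a finite $\delta$-net consisting of
bounded functions. If $M$ is a common bound for these functions, then
$$
|(E_rf,\eta)|\le\delta\sqrt{c_2}+M\sqrt{2c_2/|s|},\qquad r\in I .
$$
It remains to let $|s|\to\infty$ and then $\delta\to0$.
\end{proof}

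\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} Let $y>0$. By Lemma \ref{l1},
$m_y'\ge2ym_y>0$ almost everywhere. Choose a Borel set $N_y$ of Lebesgue
measure zero outside of which $dm_y=m_y'\,dr$ and $0<m_y'<\infty$. Define
$$
U_y\varphi=V_y\Bigl(\varphi\big/\sqrt{m_y'}\Bigr),\qquad\varphi\in L^2[0,\ell),
$$
where the quotient is set equal to zero on $N_y$. By \eqref{V}, $U_y$ is an
isometry from $L^2[0,\ell)$ to $X$ with $U_yP_r=E_rU_y$. Its range consists of
the vectors $V_yg$ with $g\in L^2(dm_y)$ vanishing on $N_y$. Let
$Q_y=U_yU_y^*$ be the orthogonal projection in $X$ onto this range.

We first show that $Q_y\to1$ strongly as $y\to+\infty$. Take
$f\in C_0^\infty(0,\ell)$. We have $dm_{-y}=m_{-y}\,d\sigma_y$ on $I$ and, by
Lemma \ref{l1}, $dm_y=m_y\,d\sigma_y$ on $I\cap N_y$. Hence Lemma \ref{l2}
gives
\begin{align*}
\|(1-Q_y)(E_\beta-E_\alpha)f\|
&\le\|V_y(\chi_{I\cap N_y}a_y)\|+\|V_{-y}(\chi_Ia_{-y})\|\\
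&\le(\eps_y+\eps_{-y})\sqrt{\sigma_y(I)} .
\end{align*}
The right-hand side tends to zero by Lemmas \ref{l1} and \ref{l3}. The vectors
$(E_\beta-E_\alpha)f$ are dense in $X$, so $Q_y\to1$ strongly.

Next we show that $Q_1=1$. For all $y,z>0$, the operator $U_y^*U_z$ on
$L^2[0,\ell)$ commutes with every $P_r$, and hence it is multiplication by a
bounded function. In particular, the four operators $U_z^*U_y$, $U_y^*U_1$,
$U_1^*U_y$, $U_y^*U_z$ commute. Multiplying them in two different orders, we
obtain
$$
U_z^*Q_yQ_1Q_yU_z=(U_z^*Q_yU_z)(U_1^*Q_yU_1).
$$
As $y\to+\infty$, this becomes $U_z^*Q_1U_z=1$. Thus $Q_1$ preserves the norm
of each vector in the range of $U_z$, which means that $Q_z\le Q_1$. Letting
$z\to+\infty$, we get $Q_1=1$.

So $U_1$ is unitary. Regard $A=U_1^{-1}$ as an operator on $L^2[0,\ell)$. It is
bounded and invertible, since the two norms are equivalent. The identity
$\|Af\|_{L^2}^2=\|f\|^2=(Wf,f)$ shows that $W=A^*A$, and $AE_r=P_rA$ shows that
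$AL^2[0,r]=L^2[0,r]$. \qed

\medskip

\noindent{\bf Remark.} The vector $V_1\chi_{N_1\cap[0,r]}$ is orthogonal to the
range of $U_1$, so it is zero. Thus $m_1$ is locally absolutely continuous and
$Ak_1^r=\chi_{[0,r]}\sqrt{m_1'}$. Differentiating the identity
$\langle f,k_1^r\rangle=(Af,Ak_1^r)$, we get a formula for the factor:
\begin{equation}\label{factor}
(Af)(r)=\frac{1}{\sqrt{m_1'(r)}}\,\frac{d}{dr}(Wf,k_1^r)
\qquad\text{for almost all } r\in(0,\ell).
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.} The form
$(Wf,g)=\int_\R\hat f\,\overline{\hat g}\,w\,dx$ defines a positive bounded
invertible Wiener--Hopf operator $W$ on $L^2(\R_+)$. Take its factor $A$ from
Theorem \ref{t1} and put $\F_w\varphi=\widehat{A^{-1}\varphi}$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t3}.} To translate Theorem \ref{t1} into
the language of canonical systems, we use three classical facts of
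Krein--de Branges theory, see \cite{dB,Rom,Win}. They do not depend on the
two-sided bound for $w$.
\begin{itemize}
\item[(a)] The function \eqref{weyl} is the Weyl function of some Hamiltonian
$\Hh$. The Hamiltonians with this Weyl function are exactly
$\tau'\cdot(\Hh\circ\tau)$, where $\tau$ is an increasing homeomorphism of
$\R_+$ such that $\tau$ and $\tau^{-1}$ are locally absolutely continuous.
\item[(b)] Since \eqref{weyl} has no linear term, the function
$$
\kappa(t)=\Im\bigl(\Theta^+(t,i)\overline{\Theta^-(t,i)}\bigr)
=\int_0^t\bigl(\Hh(x)\Theta(x,i),\Theta(x,i)\bigr)_{\mathbb C^2}\,dx
$$
is positive for $t>0$. In the de Branges space $\B_t$ generated by
$\Theta^+(t,\cdot)+i\Theta^-(t,\cdot)$, evaluation at $i$ has squared norm
$\kappa(t)/\pi$, and the supremum of the exponential types of the elements is
$\int_0^t\sqrt{\det\Hh}$.
\item[(c)] Every de Branges space that is closed under difference quotients and
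lies isometrically in $L^2(w)$ is one of the spaces $\B_t$.
\end{itemize}
By (c), for each $r>0$ the space $\pw_{[-r,r]}$ with the norm of $L^2(w)$
equals $\B_{\tau(r)}$ for some $\tau(r)>0$. Put $\tau(0)=0$. Let $W$ be as in
the proof of Theorem \ref{t2}. Shifting $[-r,r]$ to $[0,2r]$ and computing the
norm of evaluation at $i$, we obtain
$$
\kappa(\tau(r))=\tfrac12e^{2r}m_{-1}(2r)=\tfrac12e^{-2r}m_1(2r).
$$
The right-hand side is locally absolutely continuous by the Remark, and it
tends to infinity by \eqref{bounds}. Its derivative is positive almost
everywhere, because $m_1'\ge2m_1$. We also have $\kappa'>0$ almost everywhere.
Indeed, $\kappa(t)>0$ implies that the real and imaginary parts of
$\Theta(t,i)$ are linearly independent, so the nonzero matrix $\Hh(t)$ cannot
annihilate both.

A locally absolutely continuous function with almost everywhere positive
derivative has a locally absolutely continuous inverse. Hence $\tau$ is a
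change of variable allowed in (a). By (b), the Hamiltonian
$\widetilde\Hh=\tau'\cdot(\Hh\circ\tau)$ satisfies
$$
\int_0^r\sqrt{\det\widetilde\Hh}=\int_0^{\tau(r)}\sqrt{\det\Hh}=r,\qquad r>0,
$$
so $\det\widetilde\Hh=1$ almost everywhere. Uniqueness follows from (a): a
change of variable relating two Hamiltonians with unit determinant has
derivative $1$ almost everywhere. \qed

\end{document}
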